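# THE FERMION-FERMION BINDING THRESHOLD FOR SCALAR EXCHANGE IN THE COMPLETE LADDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when two Dirac fermions bind through the exchange of a scalar of mass $\mu$, keeping all orders of the Bethe-Salpeter ladder, with no cutoff and no three-dimensional reduction. For light scalars the threshold coupling is proved to approach the Schrödinger value. For $\mu\ge\frac{25}{8}\max(m_1,m_2)$ no bound state exists in any channel below the collapse coupling $g_1g_2/4\pi=\pi$. For equal fermion masses we prove a threshold condition at every $\mu$, with explicit two-sided bounds. We also evaluate the fourth-order criterion of De Leo and Rotelli exactly, prove their conjectured Hulthén bound for it, and replace their fitted constant $0.663$ by $5/8$.

## I. INTRODUCTION

How strongly must two fermions couple to a massive scalar in order to bind? Let $\alpha=g_1g_2/4\pi>0$, let $W=m_1+m_2$, and let $m=m_1m_2/W$ be the reduced mass. The Schrödinger equation with a Yukawa potential has a bound state exactly when [1]

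$$\alpha>\kappa\,\mu/m,\qquad \kappa=0.8399\ldots \tag{1}$$

The Hulthén approximation replaces $\kappa$ by $1$.

De Leo and Rotelli [2] sought a relativistic version of (1), following Gross [3] and their own scalar model calculation [4]. They took as threshold the coupling $\alpha_4$ at which the box and crossed box diagrams at rest add up to the tree diagram. For light scalars they obtained $\alpha_4\approx\mu/m$, and they predicted that $\mu/m$ is a lower limit for all masses. For heavy scalars they fitted numerical integrals with

$$\frac1{\alpha_4}\approx0.663\,\frac{2L}{\pi\omega},\qquad L=\ln\omega+\frac{1+\rho^2}{1-\rho^2}\ln\rho,\qquad \omega=\frac{\mu^2}{m_1m_2},\quad\rho=\frac{m_1}{m_2}. \tag{2}$$

A comparison of two orders neither proves nor excludes a bound state. The sum of all uncrossed ladders is governed by the Bethe-Salpeter equation [5]. For fermions this equation has a short-distance singularity, found by Goldstein [6]. Efimov [7] separated its kernel into a fall-to-the-center part and a Hilbert-Schmidt part. For scalar exchange the collapse occurs at $\alpha=\pi$ [8,9]. Numerical solutions, mostly with form factors, are given in [8–11]. We know of no earlier proof that controls the binding threshold as a function of $\mu$, or that excludes binding for heavy scalars.

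Let $\alpha_c$ be the infimum of the couplings $\alpha<\pi$ at which the ladder equation has a bound state, with $\alpha_c=\pi$ if there are none. We prove four statements about $\alpha_c$ and one about $\alpha_4$.

**A.** For heavy scalars the threshold is known exactly:

$$\alpha_c=\pi\qquad\text{if}\quad\mu\ge\tfrac{25}{8}\max(m_1,m_2). \tag{3}$$

**B.** For all masses,

$$\frac1{\alpha_c}\le\frac{m}{\kappa\mu}+\frac\pi2\qquad\text{and}\qquad\frac1{\alpha_c}\le\prod_{j=1,2}\left(\frac1\pi+\frac{m_j}{2\kappa\mu}\right)^{1/2}. \tag{4}$$

**C.** As $\mu/m\to0$, we have $m\alpha_c/\mu\to\kappa$, uniformly in $m_1/m_2$.

**D.** If $m_1=m_2=m_f$, a bound state exists for every $\alpha_c<\alpha<\pi$. The threshold is a nondecreasing function of $\mu/m_f$, and

$$\frac{2m_f}{3\sqrt3\,\mu}-\frac1{3\pi}\ \le\ \frac1{\alpha_c}\ \le\ \frac{m_f}{2\kappa\mu}+\frac1\pi. \tag{5}$$

**E.** The coupling $\alpha_4$ has an elementary closed form, and $\alpha_4>\mu/m$ for all masses. For heavy scalars, $1/\alpha_4\simeq 5\,(L+\frac56)/(4\pi\omega)$.

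Section II sets up the model and the estimates used later. Light scalars are treated in Section III, heavy scalars in Section IV, and equal fermion masses in Section V. Section VI contains the conclusions, and the closed form of $\alpha_4$ is derived in the Appendix.

## II. THE LADDER MODEL

We work in Euclidean space, in the rest frame of a state of mass $0\le M<W$. We write

$$k=(\mathbf k,k_4),\quad p=|\mathbf k|,\quad Q^2=p^2+k_4^2,\quad x=(\mathbf x,t),\quad r=|x|,$$

and $e_j=Mm_j/W$, $E_j=\sqrt{p^2+m_j^2}$. The Dirac matrices are Hermitian, and $\Pi=(1+\gamma_4)/2$. The propagators are

$$S_j(k)=(m_j-e_j\gamma_4-i\gamma\cdot k)^{-1}=(h_j-e_j-ik_4)^{-1}\gamma_4,\qquad h_j=\gamma_4(m_j-i\boldsymbol\gamma\cdot\mathbf k). \tag{6}$$

They satisfy $h_j^2=E_j^2$ and $S_j(k)^\dagger=S_j(-k)$. The ladder equation for two distinguishable fermions is

$$\Psi=\alpha\,G\,U\,\Psi,\qquad G(k)=S_1(k)\otimes S_2(-k),\qquad U(x)=\frac{\mu K_1(\mu r)}{\pi r}. \tag{7}$$

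Here $G$ multiplies in momentum space and $U$ in position space. The Fourier transform of $U$ is $4\pi/(Q^2+\mu^2)$.

By a *bound state* we mean a nonzero solution of (7), for some $0\le M<W$, with $\Psi$ and its first derivatives square integrable. No quantum numbers are imposed.

Hardy's inequality $r^{-2}\le Q^2$ and the bound $zK_1(z)\le1$ show that $A=Q^{-1}U^{1/2}$ satisfies $\|A\|^2\le1/\pi$. Also $\|S_j\|=[(E_j-e_j)^2+k_4^2]^{-1/2}$, so $(1+Q^2)G$ is bounded and continuous in $M$ in the supremum norm. With $f=U^{1/2}\Psi$, Eq. (7) is therefore equivalent to

$$f=\alpha\,\mathcal K_Mf,\qquad\mathcal K_M=U^{1/2}GU^{1/2}=A^\dagger(Q^2G)A \tag{8}$$

on $L^2$. The operator $\mathcal K_M$ is bounded and norm continuous in $M$. It is not self-adjoint.

### • Collapse.

We first put the known role of $\alpha=\pi$ [6–9] in the form we need. Let $G_\infty=(\gamma\cdot k)\otimes(\gamma\cdot k)/Q^4$, which has norm $1/Q^2$. The function $Q^2(G-G_\infty)$ is bounded and vanishes at infinity. Its restriction to any ball contributes a compact operator to (8), because $U$ is integrable and $Q^{-2}$ is locally integrable.

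Hence $\mathcal K_M$ is a compact operator plus an operator of norm at most $1/\pi$. Its spectrum outside the disc $|z|\le1/\pi$ consists of isolated eigenvalues of finite multiplicity. For $\alpha<\pi$, the operator $1-\alpha\mathcal K_M$ is thus invertible unless there is a bound state of mass $M$.

A dilation by $\ell$ is unitary and divides all masses by $\ell$. It replaces $Q^2G$ by uniformly bounded multipliers that converge pointwise to $Q^2G_\infty$ as $\ell\to\infty$. It replaces $U$ by functions that increase to $U_0=1/(\pi r^2)$. The dilated operators therefore converge strongly to $U_0^{1/2}G_\infty U_0^{1/2}$.

Regard $\Psi$ as a $4\times4$ matrix, and let $\zeta$ be the unitary charge conjugation matrix with

$$\gamma_\nu\zeta=\zeta\gamma_\nu^T. \tag{9}$$

Then $G_\infty\zeta=\zeta/Q^2$. Since $-\nabla^2r^{-1+is}=(1+s^2)r^{-3+is}$, the limiting operator acts on radial functions times $\zeta$ as the Mellin multiplier $1/[\pi(1+s^2)]$. Every point of $(0,1/\pi]$ is thus an approximate eigenvalue of the limit, and hence of $\mathcal K_M$.

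So *for $\alpha\ge\pi$ the operator $1-\alpha\mathcal K_M$ has no bounded inverse at any $M$.* This is why the binding problem is posed for $\alpha<\pi$.

### • A static estimate.

Let an operator $F$ be diagonal in $\mathbf k$, with a matrix kernel in relative time that obeys $\|F(t,t';\mathbf k)\|\le\eta(p)\,v(t)v(t')$. We claim that

$$\|U^{1/2}FU^{1/2}\|\le\|\eta^{1/2}V_v\,\eta^{1/2}\|=\|V_v^{1/2}\eta\,V_v^{1/2}\|,\qquad V_v(\mathbf x)=\int v^2U\,dt. \tag{10}$$

Let $\hat f(t,\mathbf k)$ be the spatial Fourier transform of $vU^{1/2}f$, and put $\bar f=\int|\hat f|\,dt$. The matrix element of $U^{1/2}FU^{1/2}$ between $f$ and $f'$ is at most $\|\eta^{1/2}\bar f\|\,\|\eta^{1/2}\bar f'\|$. For any $\chi(\mathbf k)\ge0$, put $\psi=\chi\eta^{1/2}\hat f/|\hat f|$. Then

$$\langle\chi,\eta^{1/2}\bar f\rangle=\langle vU^{1/2}\psi,f\rangle\le\|f\|\,\langle\psi,v^2U\psi\rangle^{1/2}.$$

At fixed $t$, $U$ acts through the positive kernel $2\pi e^{-\Omega|t|}/\Omega$, where $\Omega^2=(\mathbf k-\mathbf q)^2+\mu^2$. The last bracket can therefore only increase when $\psi$ is replaced by $\chi\eta^{1/2}$. It then equals $\langle\chi,\eta^{1/2}V_v\eta^{1/2}\chi\rangle$, which proves (10).

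For $v=1$, $V_v$ is the Yukawa function $V=e^{-\mu|\mathbf x|}/|\mathbf x|$. We will use

$$\Big\|V^{1/2}\,\frac{2m}{p^2}\,V^{1/2}\Big\|=\frac m{\kappa\mu},\qquad\Big\||\mathbf x|^{-1/2}\,\frac1p\,|\mathbf x|^{-1/2}\Big\|\le\frac\pi2. \tag{11}$$

The first relation is (1) in Birman-Schwinger form [12]. The second is Kato's inequality [13].

### • The Hermitian part.

A real eigenvalue of $\mathcal K_M$ cannot exceed the top of the spectrum of its Hermitian part. Passing to the Hermitian part removes the terms of $G$ that are linear in the masses at large $Q$. This is what makes a sharp heavy scalar result accessible.

From (6), with the index $j$ on $e$ suppressed,

$$\tfrac12\big(S_jS_j^\dagger+S_j^\dagger S_j\big)=\frac{Q^2+m_j^2+e^2+2em_j\gamma_4}{d_j},$$

$$d_j=[Q^2+(m_j-e)^2]\,[Q^2+(m_j+e)^2]-4e^2p^2.$$

The largest eigenvalue of this matrix is

$$\left[Q^2+(m_j-e)^2-\frac{4e^2p^2}{Q^2+(m_j+e)^2}\right]^{-1}.$$

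It increases with $e$ on $[0,m_j]$, so it is at most

$$w_j=\frac{Q^2+4m_j^2}{Q^4+4m_j^2k_4^2}=\frac1{Q^2}+\delta_j,\qquad\delta_j=\frac{4m_j^2\,p^2}{Q^2(Q^4+4m_j^2k_4^2)}\ge0. \tag{12}$$

Now $G=S_1S_2^\dagger=S_2^\dagger S_1$, because the two factors act on different spinors. For any $s>0$, the Cauchy-Schwarz inequality gives

$$G+G^\dagger\le sS_1S_1^\dagger+s^{-1}S_2S_2^\dagger,\qquad G+G^\dagger\le sS_1^\dagger S_1+s^{-1}S_2^\dagger S_2.$$

Averaging yields $G+G^\dagger\le sw_1+s^{-1}w_2$. We sandwich this with $U^{1/2}$ and optimize over $s$. Every bound state then obeys

$$\frac1\alpha\le\sqrt{\Lambda_1\Lambda_2},\qquad\Lambda_j=\|U^{1/2}w_jU^{1/2}\|. \tag{13}$$

Contour integration gives

$$\int\frac{dk_4}{2\pi}\,\delta_j=\frac1{2E_j}+\frac{m_j^2}{E_jp^2}-\frac1{2p}\le\frac{m_j}{p^2}.$$

Since $\delta_j\ge0$, the same quantity bounds its time kernel. Equations (10) and (11), together with $\|A\|^2\le1/\pi$, give $\Lambda_j\le1/\pi+m_j/(2\kappa\mu)$. This proves the second inequality in (4).

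### • The fourth order.

At threshold the upper diagonal block of $S_j(k)$ is $s_j(k)=(2m_j+ik_4)/(Q^2-2im_jk_4)$. The Wick-rotated box and crossed box of Ref. [2] contain $s_1(k)s_2(-k)$ and $s_1(k)s_2(k)$. Their sum therefore involves only

$$T_j=s_j(k)+s_j(-k)=\frac{4m_jp^2}{Q^4+4m_j^2k_4^2}.$$

Dividing by the tree amplitude, and writing $c=k_4/Q$, we obtain

$$\begin{aligned}\frac1{\alpha_4}&=2\pi\mu^2\!\int\!\frac{d^4k}{(2\pi)^4}\frac{T_1T_2}{(Q^2+\mu^2)^2}\\&=\frac{8m_1m_2\mu^2}{\pi^2}\int_0^\infty\!\frac{Q^3\,dQ}{(Q^2+\mu^2)^2}\int_{-1}^1\frac{(1-c^2)^{5/2}\,dc}{(Q^2+4m_1^2c^2)(Q^2+4m_2^2c^2)}.\end{aligned} \tag{14}$$

The integrand is positive. The divergences and real poles of the individual residues in Ref. [2] do not appear.

## III. LIGHT SCALARS

Let $P_j^\pm$ be the projectors on the eigenvalues $\pm E_j$ of $h_j$, evaluated at $-\mathbf k$ for the second fermion. Put $\varepsilon_j=E_j-e_j$, and Fourier transform $G$ in $k_4$. The coefficient of $P_1^+\gamma_4\otimes P_2^+\gamma_4$ is

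$$\tau(t)=\frac{e^{-\varepsilon_j|t|}}{\varepsilon_1+\varepsilon_2},$$

where $j$ is $1$ or $2$ according to the sign of $t$. Each of the other three coefficients is a convolution of two one-sided exponentials, at least one of which has a rate $E_j+e_j\ge p$. These coefficients are therefore bounded by $1/p$.

Since $\varepsilon_j\ge p^2/(2m_j+p)$,

$$\tau(0)\le\frac{(2m_1+p)(2m_2+p)}{2(W+p)\,p^2}\le\frac{2m}{p^2}+\frac1p. \tag{15}$$

The four projectors are mutually orthogonal, so the last expression bounds $\|G(t,\mathbf k)\|$. Equations (10) and (11) then give the first inequality in (4). This completes statement B, and it shows that $\liminf m\alpha_c/\mu\ge\kappa$ as $\mu/m\to0$.

For the converse we must construct a solution. Let $B=W-M$ and $\eta_B=(p^2/2m+B)^{-1}$. The difference $G(t,\mathbf k)-\eta_B\,\Pi\otimes\Pi$ has four parts.

- The three components other than $++$ have total norm at most $1/p$.
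- Retardation contributes $\tau(0)-\tau(t)\le\min\{|t|,\tau(0)\}\le(1+\sqrt{2m|t|}\,)/p$.
- The kinetic energy contributes $\tau(0)-\eta_B$. This is nonnegative and decreases with $B$, so it is at most $1/p$ by (15).
- We have $\|P_j^+\gamma_4-\Pi\|=\sin[\frac12\arctan(p/m_j)]\le p/2m_j$. Replacing the projectors therefore costs at most $\eta_B\,p/2m\le1/p$.

The sum is at most $(4+\sqrt{2m|t|}\,)/p$. For the square root we apply (10) with $v^2=1+\mu|t|$, so that $\mu|t-t'|\le v(t)^2v(t')^2$. The corresponding potential is

$$V_v=V+\frac2\pi\,\mu K_0(\mu|\mathbf x|)\le\frac2{|\mathbf x|},$$

because $zK_0(z)\le\int_0^\infty K_0=\pi/2$.

Let $\mathcal K^{\rm S}_B$ be the operator (8) with $G$ replaced by the time-independent kernel $\eta_B\,\Pi\otimes\Pi$. We have shown that, for all masses,

$$\|\mathcal K_M-\mathcal K^{\rm S}_B\|\le2\pi+\pi\sqrt{2m/\mu}. \tag{16}$$

We can write $\mathcal K^{\rm S}_B=Z^\dagger Z$ with $Z=\eta_B^{1/2}(\Pi\otimes\Pi)\int dt\,U^{1/2}$. Its nonzero spectrum is that of $ZZ^\dagger$, which is the Birman-Schwinger operator $\eta_B^{1/2}V\eta_B^{1/2}$ acting on the upper spin components.

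Set $B=b\mu^2/m$ and restrict to total angular momentum $J=0$. The operator $(\mu/m)\mathcal K^{\rm S}_B$ is compact and self-adjoint, and its spectrum depends only on $b$. Its largest eigenvalue $\lambda(b)$ is simple, since it belongs to the nodeless $S$ wave times the spin singlet. It decreases continuously from $1/\kappa$ to $0$ as $b$ goes from $0$ to $\infty$.

Fix $C>\kappa$, and choose $0<b_1<b_2$ with $\lambda(b_1)>1/C>\lambda(b_2)$. On $[b_1,b_2]$ the gap below $\lambda(b)$ has a positive lower bound. By (16), $(\mu/m)\mathcal K_M$ differs from $(\mu/m)\mathcal K_B^{\rm S}$ by $O(\sqrt{\mu/m})$ in norm. For small $\mu/m$ it therefore has exactly one simple $J=0$ eigenvalue near $\lambda(b)$, and this eigenvalue is continuous in $b$.

The eigenvalue is real. Indeed, $G(k)^\dagger=G(-k)$, so the reflection $x\to-x$ maps $\mathcal K_M$ to its adjoint and preserves $J$. A nonreal eigenvalue would be accompanied by its conjugate, contradicting uniqueness.

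By continuity the eigenvalue equals $1/C$ for some $b$ in $(b_1,b_2)$. Thus *for every $C>\kappa$ a $J=0$ bound state exists at $\alpha=C\mu/m$ once $\mu/m$ is small enough.* The required smallness does not depend on $m_1/m_2$. This proves statement C.

For the fourth-order criterion, we substitute $Q=\mu q$ and $c=\mu qy$ in (14):

$$\frac{\mu}{m\alpha_4}=\frac{8W}{\pi^2}\int_0^\infty\frac{dq}{(1+q^2)^2}\int_{-\infty}^\infty\frac{(1-\mu^2q^2y^2)_+^{5/2}\,dy}{(1+4m_1^2y^2)(1+4m_2^2y^2)}.$$

At $\mu=0$ the two integrals equal $\pi/4$ and $\pi/2W$, so the right-hand side is $1$. It decreases strictly with $\mu$. Hence

$$\alpha_4>\mu/m\qquad\text{for all }\mu,m_1,m_2>0, \tag{17}$$

which is the bound predicted in Ref. [2].

## IV. HEAVY SCALARS

By (13), statement A follows if $\Lambda_j\le1/\pi$ whenever $\mu\ge25m_j/8$. We drop the index $j$ on $w$ and $\delta$, and choose units in which $\mu=9/8$. The hypothesis becomes

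$$a\equiv2m_j\le18/25.$$

The position-space kernel of $w$ is nonnegative. To see this, write

$$w=\frac12\sum_\pm\frac1{Q^2\pm iak_4}+\frac{a^2}{(Q^2+iak_4)(Q^2-iak_4)}.$$

Each factor $(Q^2\pm iak_4)^{-1}=\int_0^\infty e^{-s(Q^2\pm iak_4)}ds$ is the transform of a superposition of shifted Gaussians.

We may therefore use Schur's test: a symmetric nonnegative kernel that maps some positive function below itself has norm at most one. With the test function $U^{1/2}u$, it suffices to find $u>0$ and $\sigma$ such that

$$\pi Uu\le\sigma,\qquad w\,\sigma\le u. \tag{18}$$

We take

$$u=\frac12+\frac{1-e^{-r}}{r^2},\qquad\sigma=-\nabla^2u=\frac{(1+r)e^{-r}}{r^3}.$$

The Fourier transform of $\sigma$ is $\hat\sigma=4\pi^2/\sqrt{1+Q^2}$.

### • The potential inequality.

Since $1-e^{-r}\le2r/(2+r)$,

$$ru\le Y(r)\equiv\frac{r^2+2r+4}{2(r+2)}.$$

The first inequality in (18) therefore follows from

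$$\mu rK_1(\mu r)\le\frac{(1+r)e^{-r}}{Y(r)}. \tag{19}$$

Both sides equal $1$ at $r=0$, so it is enough to compare logarithmic derivatives. An integration by parts gives the classical bound

$$2z\,[K_1(z)-K_0(z)]=\int_0^\infty\frac{e^{-z\cosh s}}{\cosh^2(s/2)}\,ds\le K_0(z).$$

The left side of (19) thus decays at the logarithmic rate

$$\mu\,\frac{K_0(\mu r)}{K_1(\mu r)}\ge\frac{2\mu^2r}{1+2\mu r}=\frac{81r}{32+72r}.$$

The right side decays at the rate

$$\frac r{1+r}+\frac{r(r+4)}{(r+2)(r^2+2r+4)}.$$

After clearing denominators, the first rate exceeds the second exactly when

$$9r^4+13r^3-124r^2+16r+264>0.$$

This holds for all $r>0$, because

$$9r^2+\frac{264}{r^2}\ge2\sqrt{2376}>97,\qquad13r+\frac{16}r\ge2\sqrt{208}>28.$$

### • The propagator inequality.

We have $w\sigma=(u-\frac12)+\delta\,\sigma$. Both $\delta$ and $\hat\sigma$ are nonnegative in momentum space, so $\delta\,\sigma$ is largest at $x=0$.

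The average of $\delta$ over four-dimensional directions is

$$\frac2\pi\int_0^\pi\frac{a^2\sin^4\theta\,d\theta}{Q^2(Q^2+a^2\cos^2\theta)}=\frac{2H(s)}{Q^2s},$$

$$s=\frac Qa,\qquad H(s)=(1+s^2)^{3/2}-s^3-\frac32s\ge0.$$

Consequently

$$(\delta\,\sigma)(x)\le\int\frac{d^4k}{(2\pi)^4}\,\delta\,\hat\sigma=a^2\int_0^\infty\frac{H(s)\,ds}{\sqrt{1+a^2s^2}}.$$

For $a\le1$, convexity in the variable $s^2/(1+s^2)$ gives

$$\sqrt{\frac{1+s^2}{1+a^2s^2}}\le1+\Big(\frac1a-1\Big)\frac{s^2}{1+s^2}.$$

The two remaining integrals are elementary:

$$\int_0^\infty\frac{H\,ds}{(1+s^2)^{1/2}}=\frac56,\qquad\int_0^\infty\frac{s^2H\,ds}{(1+s^2)^{3/2}}=\frac13.$$

Therefore

$$\delta\,\sigma\le\frac{a^2}2+\frac a3\le\frac{312}{625}<\frac12,$$

which is the second inequality in (18).

We have proved statement A: *for $\mu\ge\frac{25}8\max(m_1,m_2)$ there is no bound state at any $\alpha<\pi$, whatever its mass, spin or parity.* In view of Section II, for such scalars $1-\alpha\mathcal K_M$ is invertible if and only if $\alpha<\pi$.

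### • Comparison with the fourth order.

The closed form in the Appendix gives, for $\mu\to\infty$ at fixed fermion masses,

$$\frac1{\alpha_4}=\frac58\,\frac{2}{\pi\omega}\Big(L+\frac56\Big)+O\Big(\frac{\ln\omega}{\omega^2}\Big). \tag{20}$$

The true prefactor is thus $5/8$. The fitted value in (2) absorbs the constant $5/6$ over the range of masses that was sampled.

The ratio of (2) to (20) is $0.663L/[0.625(L+\frac56)]$. At $(\omega,\rho)=(10^6,2)$, $(10^7,10)$ and $(10^8,50)$ it equals $0.995$, $1.000$ and $1.003$. These are the ratios of fit to numerical integral tabulated in Ref. [2].

## V. EQUAL FERMION MASSES

Let $m_1=m_2=m_f$, and write $S=S_1=S_2$. The propagator is a linear combination of $1$ and the $\gamma_\nu$. By (9), $G$ therefore acts on $\Psi=X\zeta$ as $X\mapsto SXS^\dagger$. This is the kind of positivity that underlies Weingarten's mass inequalities [14].

Apart from zero, $\mathcal K_M$ has the same spectrum as $\mathcal L_M=AA^\dagger(Q^2G)$. Writing $Q_k$ for the length of $k$,

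$$(\mathcal L_MX)(k)=\frac1{Q_k}\int\frac{d^4q}{(2\pi)^4}\,\frac{4\pi\,Q_q}{(k-q)^2+\mu^2}\,S(q)X(q)S(q)^\dagger. \tag{21}$$

This operator preserves the cone of square integrable functions with positive semidefinite values. The cone is closed and generates the space of Hermitian functions. It is also normal, since the norm is monotone on it. The spectral radius of an operator preserving such a cone belongs to its spectrum [15].

Call this radius $R(M)$. By Section II, $R(M)\ge1/\pi$, and $R(M)$ is an eigenvalue whenever it exceeds $1/\pi$. Hence

$$1/\alpha_c=\sup_{0\le M<W}R(M). \tag{22}$$

The function $R(M)$ is continuous. Upper semicontinuity holds for any norm continuous family. Lower semicontinuity follows from $R\ge1/\pi$ and the stability of isolated eigenvalues. At $M=0$ we have $\|G\|=1/(Q^2+m_f^2)$, so $R(0)=1/\pi$.

If $\alpha_c<\alpha<\pi$, the intermediate value theorem gives an $M$ with $R(M)=1/\alpha$. A bound state of that mass therefore exists.

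Increasing $\mu$ decreases (21) in the order defined by the cone. The same is true of every power of (21), so the spectral radius cannot increase. Thus $\alpha_c$ is nondecreasing in $\mu/m_f$.

It remains to bound $R$ from below. For $y,z\ge0$,

$$\frac98\Big(1+\frac43y^2\Big)\Big(1+\frac43z^2\Big)-1-(y+z)^2=\frac12(y-z)^2+2\Big(yz-\frac14\Big)^2\ge0.$$

With $\varphi=(1+4Q^2/3\mu^2)^{-1}$, this implies

$$\frac1{(k-q)^2+\mu^2}\ge\frac8{9\mu^2}\,\varphi(k)\varphi(q).$$

We insert $X=\varphi\,\Pi/Q$ in (21). The off-diagonal blocks of $S\Pi S^\dagger$ are odd in $\mathbf q$ and integrate to zero against $\varphi^2$. The lower block is nonnegative. The upper block is $[(m_f+e)^2+q_4^2]/d$, where $e=M/2$ and $d=d_1$ is as in Section II. It follows that $\mathcal L_MX\ge\lambda_MX$, with

$$\lambda_M=\frac{32\pi}{9\mu^2}\int\frac{d^4q}{(2\pi)^4}\,\varphi^2\,\frac{(m_f+e)^2}{d}.$$

Iteration gives $R(M)\ge\lambda_M$. We let $M\to2m_f$, use Fatou's lemma, and average over directions:

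$$\frac1{\alpha_c}\ge\frac8{9\pi\mu^2}\int_0^\infty\varphi^2\Big(\sqrt{Q^2+4m_f^2}-Q\Big)dQ\ge\frac8{9\pi\mu^2}\int_0^\infty\varphi^2\,(2m_f-Q)\,dQ.$$

The last expression equals $2m_f/(3\sqrt3\,\mu)-1/3\pi$. Together with (4), this proves (5) and completes statement D.

The lower bound exceeds $1/\pi$ when $\mu<\pi m_f/(2\sqrt3)$. Combining this with monotonicity and with (3), we find that *there is a critical scalar mass $\mu_*$, with*

$$0.906\,m_f<\mu_*\le3.125\,m_f, \tag{23}$$

*such that bound states with $\alpha<\pi$ exist for $\mu<\mu_*$ and do not exist for $\mu>\mu_*$.*

## VI. CONCLUSIONS

In the complete ladder, the binding threshold starts from the Schrödinger value $\kappa\mu/m$ and equals exactly $\pi$ once the scalar is a few times heavier than the fermions. It does not fall like $m/\mu$, as an extrapolation of the Darwin term would suggest [2]. Nor does it grow like $\omega/\ln\omega$, as the fourth-order estimate does.

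That growth comes from a cancellation between the box and the crossed box, which does not persist at the next order. For massless fermions at zero external momenta, the two orderings of two scalars along a fermion line give $S(q)+S(-q)=0$. The six orderings of three scalars, with $q_1+q_2+q_3=0$, give instead

$$\sum_{i\ne j}S(q_i)S(-q_j)=2\sum_{i<j}\frac{q_i\cdot q_j}{q_i^2q_j^2}=-\frac1{\varrho^2},$$

where $\varrho\ge\frac12\max|q_i|$ is the circumradius of the momentum triangle. The sum of all six three-scalar exchange diagrams is then a convergent integral of $\varrho^{-4}\prod_i(q_i^2+\mu^2)^{-1}$. Its ratio to the tree diagram is a positive constant times $\alpha^2$, independent of $\mu$.

The scope of the results is as follows.

- Statements A–D concern the ladder equation (7). Crossed kernels, self-energies and vertex corrections are not included.
- Existence means existence of a solution of (7) with real mass. We have not examined the sign of its Bethe-Salpeter norm.
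- For unequal masses the exclusion bounds hold for every $\mu$, but existence is proved only for small $\mu/m$.
- The value $\pi$ in (3) and the constant $\kappa$ in statement C are exact. We do not claim that either endpoint in (23) is optimal.

## APPENDIX: THE FOURTH-ORDER AMPLITUDE IN CLOSED FORM

Let $\xi_j=\mu^2/4m_j^2$. Partial fractions in (14), with $z=Q^2/4m_j^2$, give

$$\frac1{\alpha_4}=\frac{m_1m_2}\pi\,\frac{\Phi(\xi_1)-\Phi(\xi_2)}{m_1^2-m_2^2},\qquad\Phi=-\xi I'(\xi),\qquad I(\xi)=\int_0^\infty\frac{N(z)\,dz}{z+\xi}, \tag{24}$$

where

$$N(z)=\frac1\pi\int_0^\pi\frac{\sin^6\theta\,d\theta}{z+\cos^2\theta}=\frac{(1+z)^3}{\sqrt{z(1+z)}}-n(z),\qquad n(z)=z^2+\frac52z+\frac{15}8.$$

For equal masses the quotient in (24) is read as a derivative.

We divide the polynomials $(1+z)^3$ and $n(z)$ by $z+\xi$, and use

$$\int_0^\infty\frac{dz}{(z+\xi)\sqrt{z(1+z)}}=\frac{2\,\Theta(\xi)}{\sqrt\xi},\qquad\Theta(\xi)=\frac{\arccos\sqrt\xi}{\sqrt{1-\xi}}.$$

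For $\xi>1$, $\Theta$ continues to $\operatorname{arccosh}\sqrt\xi/\sqrt{\xi-1}$. The division shows that $I$ equals $2(1-\xi)^3\Theta/\sqrt\xi+n(-\xi)\ln4\xi$ plus a polynomial in $\xi$. The polynomial is fixed by $I(\infty)=0$ and the expansion

$$2\operatorname{arccosh}\sqrt\xi=\ln4\xi-\frac1{2\xi}-\frac3{16\xi^2}-\frac5{48\xi^3}-\cdots$$

The result is

$$I=\frac{2(1-\xi)^3}{\sqrt\xi}\,\Theta+\Big(\xi^2-\frac52\xi+\frac{15}8\Big)\ln4\xi-\frac\xi2+\frac{17}{16}.$$

Differentiating,

$$\Phi(\xi)=\frac{(1+4\xi)(1-\xi)^2}{\sqrt\xi}\,\Theta(\xi)+\xi\Big(\frac52-2\xi\Big)\ln4\xi+\xi-\frac78. \tag{25}$$

For large $\xi$,

$$\Phi=\frac5{16\xi}\Big(\ln4\xi+\frac56\Big)+O(\xi^{-2}\ln\xi).$$

This yields (20) and completes statement E. For small $\xi$,

$$\Phi=\frac{\pi}{2\sqrt\xi}\Big(1+\frac52\xi\Big)-\frac{15}8+O(\xi\ln\xi),$$

which reproduces the light scalar expansion $\alpha_4\simeq(\mu/m)(1+5\omega/8)$ of Ref. [2].
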